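\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\1{\mathds{1}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\mes{\operatorname{mes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Riesz bases on multiband spectra]
{A short construction of exponential Riesz bases on multiband spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 94A12}
\keywords{Riesz bases, Multiband signals, Folding}

\begin{abstract}
Lev proved that $L^2(S)$ has a Riesz basis of exponentials when $S$ is a
finite union of disjoint intervals with lengths in $\Z\alpha+\Z\beta$.
Kozma and Nitzan later removed the condition on the lengths. We give a short,
self-contained proof of both results. It follows the folding scheme of Kozma
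and Nitzan, but replaces their frame estimates by back substitution, and
their lemma on interlacing fractional parts by one application of Parseval's
identity.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
Consider a bounded set $S \subset \R$ made up of finitely many intervals.
Write $e(x) = \exp 2\pi i x$. We look for a set $\Lambda \subset \R$ such that
\[
E(\Lambda) = \{ e(\lambda x) : \lambda \in \Lambda \}
\]
is a \emph{Riesz basis} in $L^2(S)$, that is, the image of an orthonormal basis
under a bounded invertible operator. Such a $\Lambda$ allows signals with
spectrum in $S$ to be sampled stably and without redundancy.

Early constructions dealt with intervals of commensurable lengths
\cite{bezuglaya-katsnelson, lyubarskii-seip} and with two arbitrary
intervals \cite{seip}. Both cases are contained in the following result of
Lev \cite[Theorems 1 and 2]{lev}.

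\begin{theorem}
\label{thm:lev}
Let $\alpha, \beta \in \R$, and let $S \subset \R$ be a set such that $\1_S$ is
a finite linear combination of indicators of intervals with lengths in
$\Z\alpha+\Z\beta$ (for instance, a finite disjoint union of such intervals).
Then $L^2(S)$ has a Riesz basis $E(\Lambda)$ with $\Lambda \subset \R$.
\end{theorem}

The proof in \cite{lev} uses the duality of quasicrystals due to Matei and
Meyer \cite{matei-meyer}, a bounded discrepancy lemma from \cite{kozma-lev},
and Avdonin's theorem \cite{avdonin}.

\subsection{}
Kozma and Nitzan \cite{kn} showed that no arithmetic hypothesis is needed.
It is their theorem that we prove, in the following form.

\begin{theorem}
\label{thm:main}
If $S$ is a finite union of arcs of the circle $\T = \R/\Z$, then $L^2(S)$
has a Riesz basis $E(\Lambda)$ with $\Lambda \subset \Z$.
\end{theorem}

This implies Theorem \ref{thm:lev}. Indeed, there $\1_S$ is a step function with
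compact support, so up to finitely many points $S$ is a finite union of bounded
intervals. An affine change of variable moves it into $[0,1)$.

The proof in \cite{kn} is the simplest earlier one known to us, and we keep its
plan: fold $S$ by the map $y \mapsto Ny$ so as to reduce the number of arcs,
and treat a single short arc by perturbation. Most of the work in \cite{kn}
goes into two steps, and our contribution is to replace the arguments for both.

\begin{enumerate}
\addtolength{\itemsep}{5pt}
\item[(i)]
Bases for the folded sets must be combined into a basis for $S$. In
\cite[Lemma 2]{kn} this is done by proving a frame inequality and a Riesz
sequence inequality, each from a chain of estimates. (In \cite{kn-higher},
following Olevskii, the second is deduced from the first by passing to
complements.) We prove neither inequality. The expansion of a function is
found, and is seen to be unique, by solving a triangular system.
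\item[(ii)]
An integer $N$ which reduces the number of arcs must be found. In
\cite[Claim 3 and Lemma 4]{kn} this comes from the cyclic order of the points
$Na_j$, $Nb_j$, where $a_j, b_j$ are the endpoints of $S$, and a separate section
shows that these points cannot always interlace. We observe instead that if no
$N$ worked, then the Fourier coefficients of $\1_S$ would be dominated by those
of an arc of the same measure. Parseval's identity forbids this.
\end{enumerate}

No result from the papers just mentioned is assumed below.


\section{Extension. Folding.}

For $\Lambda \subset \Z$, let $L^2_\Lambda$ be the closed span of $E(\Lambda)$ in
$L^2(\T)$. We say that $\Lambda$ \emph{fits} a set $S \subset \T$ if every
$f \in L^2(S)$ has exactly one extension belonging to $L^2_\Lambda$. The
restriction operator $L^2_\Lambda \to L^2(S)$ is then a bounded bijection, hence
an isomorphism, and so $E(\Lambda)$ is a Riesz basis in $L^2(S)$. Note that $\Z$
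fits $\T$ and $\varnothing$ fits $\varnothing$. Since $L^2_\Lambda$ is translation
invariant, a set which fits $S$ also fits every translate of $S$.

As in \cite{kn}, we \emph{fold} $S$ by an integer $N \geq 1$. This means that we
form the counting function and its level sets,
\[
\phi_N(x) = \#\{ y \in S : Ny = x \}, \qquad
A_r = \{ x \in \T : \phi_N(x) \geq r \} \quad (1 \leq r \leq N).
\]
Thus $\phi_N = \1_{A_1} + \dots + \1_{A_N}$. A change of variable gives
\begin{equation}
\label{eq:change}
\int_\T \; \sum_{y \in S, \, Ny = x} g(y) \, dx = N \int_S g(y) \, dy,
\qquad g \in L^1(S).
\end{equation}
The next statement is \cite[Lemma 2]{kn}.

\begin{lemma}
\label{lemma:fold}
If $\Lambda_r$ fits $A_r$ for each $r$, then
$\Lambda = \bigcup_{r=1}^{N} (N\Lambda_r + r)$ fits $S$.
\end{lemma}

\begin{proof}
Sorting the frequencies modulo $N$, we see that $L^2_\Lambda$ consists of the
functions
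\[
h(y) = \sum_{r=1}^{N} e(ry) \, h_r(Ny), \qquad h_r \in L^2_{\Lambda_r}.
\]
Fix $f \in L^2(S)$ and put $B_m = \{\phi_N = m\}$. A point $x \in B_m$ has $m$
preimages $y_1, \dots, y_m$ in $S$, and $h$ agrees with $f$ at these points if
and only if
\begin{equation}
\label{eq:system}
\sum_{r \leq m} e(r y_j) \, h_r(x) = f(y_j) - \sum_{r > m} e(r y_j) \, h_r(x),
\qquad 1 \leq j \leq m.
\end{equation}
On the left is a Vandermonde matrix with unimodular entries. Its determinant
has modulus $\prod_{i<j} |e(y_i) - e(y_j)|$, and the differences $y_i - y_j$ are
non-zero multiples of $1/N$ in $\T$. So the inverse matrix is bounded uniformly
in $x$. Consequently, for any given $h_{m+1}, \dots, h_N \in L^2(\T)$, the system
\eqref{eq:system} has exactly one solution $h_1, \dots, h_m \in L^2(B_m)$.

We solve these systems in the order $m = N, N-1, \dots, 1$. At stage $m$ the
functions $h_r$ with $r > m$ are known on the whole circle, and
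\eqref{eq:system} determines $h_1, \dots, h_m$ on $B_m$. Now $h_m$ has been
prescribed precisely on $B_m \cup \dots \cup B_N = A_m$. It has exactly one
extension in $L^2_{\Lambda_m}$, and with this extension we pass to the next
stage. In the end we obtain $h \in L^2_\Lambda$ equal to $f$ almost everywhere
on $S$. Every step was forced, so $h$ is unique.
\end{proof}


\section{Proof of Theorem \ref{thm:main}}

We take all arcs to be of the form $[a,b)$. Let $\nu(S)$ be the number of points
at which $\1_S$ jumps upwards. If $S$ is \emph{proper}, that is, different from
$\varnothing$ and $\T$, then $\nu(S)$ is the number of its components.
Otherwise $\nu(S) = 0$. We show by induction on $\nu(S)$ that some
$\Lambda \subset \Z$ fits $S$. The case $\nu(S) = 0$ was noted above.

\subsection{}
Let $\nu(S) = 1$, so that $S$ is an arc, of length $s$ say. Here we argue as in
\cite[Lemma 3]{kn}, using the power series proof of the Paley--Wiener stability
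theorem due to Duffin and Eachus \cite{duffin-eachus}.

Assume first that $s \leq 1/3$, and translate $S$ to $[-s/2, s/2)$. Let
$\lambda_n$ be an integer nearest to $n/s$. These integers are distinct.
Define operators $U, V : \ell^2(\Z) \to L^2(S)$ by
\[
Uc = s^{-1/2} \sum_n c_n \, e(nx/s), \qquad
Vc = s^{-1/2} \sum_n c_n \, e(\lambda_n x).
\]
Let $X$ be multiplication by $x$ on $L^2(S)$, and let $D$ be multiplication by
$\delta_n = \lambda_n - n/s$ on $\ell^2(\Z)$. Then $\|X\| \leq 1/6$ and
$\|D\| \leq 1/2$, so the power series of $e(\delta_n x)$ gives
\[
\|V - U\| = \Big\| \sum_{k \geq 1} \frac{(2\pi i)^k}{k!} \, X^k U D^k \Big\|
\leq \exp(\pi/6) - 1 < 1.
\]
As $U$ is unitary, $V$ is invertible. This says that $\{\lambda_n\}$ fits $S$.

For general $s$, choose $N$ so that the fractional part $t$ of $Ns$ is at most
$1/3$. This is possible because, modulo $1$, the positive multiples of $s$
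either include $0$ or are dense. When $S$ is folded by $N$, each level set is
$\varnothing$, $\T$, or an arc of length $t$. Hence Lemma \ref{lemma:fold} applies.

\subsection{}
For the inductive step we need the following lemma.

\begin{lemma}
\label{lemma:split}
If $\nu(S) \geq 2$, then there is $N$ such that $A_r$ is proper for at least two
values of $r$.
\end{lemma}

\begin{proof}
For every measurable $B \subset \T$ we have
\begin{equation}
\label{eq:arc}
\Big| \int_B e(-x) \, dx \Big| \leq \frac{\sin(\pi \mes B)}{\pi},
\end{equation}
with equality only if $B$ is an arc up to a null set. Indeed, after a
translation of $B$ the left side equals $\int_B \cos 2\pi x \, dx$. Among sets of
a given measure, this integral is maximized only by the arc centered at $0$.

Put $s = \mes S$ and $I = [0,s)$, and suppose that the lemma fails. Then for
every $N$ we can write $\phi_N = k + \1_B$, where the integer $k$ and the set $B$
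depend on $N$. Taking $g(y) = 1$ and $g(y) = e(-Ny)$ in \eqref{eq:change}, we get
\[
\mes B = Ns - k, \qquad \int_B e(-x) \, dx = N \, \widehat{\1}_S(N).
\]
Hence \eqref{eq:arc} yields
\begin{equation}
\label{eq:dominated}
|\widehat{\1}_S(N)| \leq \frac{|\sin \pi N s|}{\pi N} = |\widehat{\1}_I(N)|,
\qquad N \geq 1.
\end{equation}
For $N = 1$ the inequality is strict, since then $B = S$ is not an arc. The
coefficients at $-N$ are the conjugates of those at $N$, and both coefficients at
$0$ equal $s$. Parseval's identity now gives the contradiction
\[
s = \sum_{n \in \Z} |\widehat{\1}_S(n)|^2
< \sum_{n \in \Z} |\widehat{\1}_I(n)|^2 = s. \qedhere
\]
\end{proof}

\subsection{}
Let $\nu(S) \geq 2$, and fold $S$ by the integer $N$ from Lemma \ref{lemma:split}.
The function $\phi_N$ is a right-continuous step function, so each $A_r$ is a
finite union of arcs. The jump of $\phi_N$ at $x$ is the sum of the jumps of
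$\1_S$ at the points $y$ with $Ny = x$. The upward jumps of $\phi_N$ therefore
have total height at most $\nu(S)$. Each unit of this height corresponds to one
upward jump of one of the functions $\1_{A_r}$, and conversely. Thus
\[
\nu(A_1) + \dots + \nu(A_N) \leq \nu(S).
\]
At least two of the terms are positive, so every term is less than $\nu(S)$.
By the inductive hypothesis, for each $r$ some $\Lambda_r$ fits $A_r$. Lemma
\ref{lemma:fold} then provides a set which fits $S$. This completes the proof of
Theorem \ref{thm:main}, and with it of Theorem \ref{thm:lev}. \qed


\section{Remarks}

The proof of Lemma \ref{lemma:split} also shows how far one has to search for $N$.
Put $d = |\widehat{\1}_I(1)|^2 - |\widehat{\1}_S(1)|^2 > 0$. If
\eqref{eq:dominated} holds for all $N \leq M$, then Parseval's identity and the
bound $|\widehat{\1}_S(n)| \leq \nu(S)/(\pi n)$ give
\[
d \leq \sum_{n > M} |\widehat{\1}_S(n)|^2 < \frac{\nu(S)^2}{\pi^2 M}.
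\]
So a suitable $N$ exists with $N \leq \lceil \nu(S)^2/(\pi^2 d) \rceil$.

The quasicrystal method has a feature which does not appear in the statement of
Theorem \ref{thm:lev}: the frequencies it produces depend only on $\alpha$,
$\beta$ and $\mes S$. Those obtained by folding, here as in \cite{kn}, depend on
the set $S$ itself.

Finally, Theorem \ref{thm:main} does not extend to countable unions of arcs.
The first counterexample is due to Kozma, Nitzan and Olevskii \cite{kno}, and a
large class of them was recently given by Lee \cite{lee}.


\end{document}
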